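# Tamarkin's non-displaceability theorem by Euler's method

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Tamarkin's non-displaceability theorem in the general form due to Guillermou and Schapira. It uses neither sheaf quantization of Hamiltonian isotopies nor the separation theorem. We apply a Morse lemma once, to the discrete action of Euler's scheme for Hamilton's equations. The same argument gives the displacement energy bound of Asano and Ike, and it needs only one of the two sets to be compact.

## 1. Introduction

### 1.1. The theorem

Let $\mathbf k$ be a commutative ring of finite global dimension. For a manifold $Y$, let $D(Y)$ be the bounded derived category of sheaves of $\mathbf k$-modules. We write $SS$ for the microsupport.

Fix a manifold $M$, not necessarily compact, and write $(x,t;\xi,\tau)$ for points of $T^*(M\times\mathbb R)$. Let $\mathcal T$ be the category of $F\in D(M\times\mathbb R)$ such that $\operatorname{Hom}(F,E)=0$ whenever $SS(E)\subset\{\tau\le0\}$. For $A\subset T^*M$, let $\mathcal T_A$ consist of the $F\in\mathcal T$ such that
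$$
(x,t;\xi,\tau)\in SS(F),\ \tau>0\quad\Longrightarrow\quad (x,\xi/\tau)\in A. \tag{1}
$$
On $M\times\mathbb R^2$ put $q_1(x,t,u)=(x,t)$ and $q_2(x,t,u)=(x,u)$, and define
$$
W(F,G)=R(u-t)_*\,R\mathcal Hom(q_1^{-1}F,\,q_2^{!}G)\in D(\mathbb R).
$$
In [GS], $\mathcal T_A$ is denoted $\mathsf D^{\mathrm b}_A(\mathbf k_M^{\gamma,l})$, and $W(F,G)$ is the direct image to $\mathbb R$ of $\mathcal Hom^*(F,G)$. The coordinates $(v_1,v_2)$ used there are $(u-t,t)$.

We recall the definition of torsion. For $K\in D(Z)$ and a continuous function $h\colon Z\to\mathbb R$, let
$$
E_h=\{(z,a)\in Z\times\mathbb R: h(z)\le a\},\qquad P_h(K)=R\beta_*\alpha^{-1}K,
$$
where $\alpha\colon E_h\to Z$ and $\beta\colon E_h\to\mathbb R$ are the projections. If $h\le h'$, restriction to $E_{h'}\subset E_h$ gives a morphism $P_h(K)\to P_{h'}(K)$. Taking $Z=\mathbb R$ with coordinate $v$, we get, for $W\in D(\mathbb R)$ and $c\ge0$,
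$$
\tau_c(W)\colon P_v(W)\longrightarrow P_{v+c}(W).
$$
This is the morphism $W\star_{np}\mathbf k_{[0,\infty)}\to W\star_{np}\mathbf k_{[c,\infty)}$ that defines $\tau_{0,c}(W)$ in [GS, §5]. There its source and target are identified with $W$ and its translate, but we will not need this. One calls $W$ *torsion* if $\tau_c(W)=0$ for some $c\geq 0$.

Call a smooth function $H\colon[0,1]\times T^*M\to\mathbb R$ *admissible* if there is a compact set $C$ such that, for all $s$, we have $dH_s=0$ outside $C$ and $H_s(T^*M)=H_s(C)$. Let $\varphi_s$ be the flow of $\dot x=\partial_pH_s$, $\dot p=-\partial_xH_s$, and put
$$
\|H\|=\int_0^1(\max H_s-\min H_s)\,ds .
$$

Every Hamiltonian isotopy that is the identity outside a compact set $C$ has an admissible Hamiltonian. Indeed, $dH_s=0$ outside $C$, so $H_s$ is constant along any path until the path reaches $C$. If some components of $T^*M$ miss $C$, set $H=0$ on them and add a point of one of them to $C$.

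**Theorem 1.** *Let $A\subset T^*M$ be closed and $B\subset T^*M$ compact. Let $F\in\mathcal T_A$ and $G\in\mathcal T_B$. If $H$ is admissible and $A\cap\varphi_1(B)=\emptyset$, then*
$$
\tau_c\bigl(W(F,G)\bigr)=0\qquad\text{for every } c>\|H\|.
$$
*In particular, if $W(F,G)$ is not torsion, then $A\cap\varphi_s(B)\neq\emptyset$ for every compactly supported Hamiltonian isotopy and every $s$.*

The last sentence follows from the first assertion by rescaling time. For compact $A$ it is exactly the non-displaceability theorem [GS, Theorem 6.2].

### 1.2. Previous results

Tamarkin [Ta, Theorem 3.1] proved the non-displaceability theorem for compact $M$ over a field, in the formulation recalled in §6. Guillermou and Schapira [GS] proved the form above. Asano and Ike [AI] obtained the bound $\|H\|$ for compact $A$ and $B$ over a field. Their argument, for which see also [Zh], is the most direct one I know.

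All these proofs have the same three parts.

1. **Separation.** One treats the case $A\cap B=\emptyset$. This uses a microsupport estimate for non-proper direct images and a cut-off theorem controlling $SS(F)$ along $\{\tau=0\}$ [GS, Theorems 1.16, 3.27, 3.28]. Ike and Kuwagaki [IK] extended this part to sets that are conic at infinity.
2. **Quantization.** One constructs a functor $\mathcal T_B\to\mathcal T_{\varphi_1(B)}$. Tamarkin builds it from generating functions. The later proofs lift the isotopy to a homogeneous one and apply the theorem of Guillermou, Kashiwara and Schapira [GKS].
3. **Comparison.** One shows that this functor changes nothing modulo torsion [GS, Proposition 5.9, Theorem 5.12], or that it moves objects by interleaving distance at most $\|H\|$ [AI].

### 1.3. What is new

The contribution is a proof that uses none of these three results. We construct an explicit sheaf $K$ on a space $Z$ of discrete paths, and two functions $f\le g\le f+c$ on $Z$. They come from the discrete actions of the Hamiltonians $0$ and $H$. The argument is as follows.

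- The direct image $Rf_*K$ is $W(F,G)$.
- A point where $dg\in SS(K)$ is an orbit of Euler's scheme going from $B$ to $A$. For a small step size there is none, so the sublevel sets of $g$ have no cohomology with coefficients in $K$.
- The morphism $\tau_c(Rf_*K)$ factors through these sublevel sets, so it vanishes.

The scheme only approximates the flow. This is enough, because $A$ and $\varphi_1(B)$ are a positive distance apart. We therefore never need a kernel or a generating function for $\varphi_1$. Covectors with $\tau=0$ never arise in the second step, so no cut-off theorem is needed either. The energy bound, the case of an arbitrary closed set $A$, and the separation theorem itself all come out of the same argument.

Several ingredients have classical sources. Discrete actions come from the broken geodesic method of Chaperon [Ch] and Laudenbach–Sikorav [LS]; see also [RS]. Comparing sublevel sets is standard in the theory of generating functions [Vi]. Lemma 2 is a Palais–Smale variant of the microlocal Morse lemma of [KS]. Lemma 4 is a variant of Tamarkin's Fourier inversion computation [Ta].

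### 1.4. Facts used without proof

Besides the formalism of the six operations and the definition of $SS$, we use three textbook facts.

**(H) Homotopy invariance** [KS, §2.7]. Let $\pi\colon U\to V$ have a continuous section $j$ such that $j\pi$ is homotopic to the identity over $V$. Then $L\simeq R\pi_*\pi^{-1}L$ for $L\in D(V)$.

This applies to a subset $U$ of a vector bundle over $V$ that has convex fibres and contains a continuous section. If $U$ is open and its fibres are nonempty and convex, a partition of unity provides a section.

**(S) Two microsupport estimates** [KS, Propositions 5.4.2 and 5.4.5]. On a product of two manifolds,
$$
SS\bigl(R\mathcal Hom(\mathrm{pr}_1^{-1}F,\mathrm{pr}_2^{-1}G)\bigr)\subset(-SS(F))\times SS(G).
$$
For a submersion $m$, the set $SS(m^{-1}L)$ consists of the pull-backs of the covectors in $SS(L)$.

**(D) Non-characteristic deformation** [KS, Proposition 2.7.2]. Let $K\in D(Z)$, and let $(U_s)_{s\in\mathbb R}$ be open subsets of $Z$ satisfying:

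- (a) $U_s=\bigcup_{r<s}U_r$ for all $s$;
- (b) $\overline{U_{s'}\setminus U_s}$ is compact for $s\le s'$;
- (c) $(R\Gamma_{Z\setminus U_{s'}}K)_z=0$ whenever $s\le s'$ and $z\in\bigl(\bigcap_{r>s}\overline{U_r\setminus U_s}\bigr)\setminus U_{s'}$.

Then $R\Gamma(\bigcup_rU_r;K)\to R\Gamma(U_s;K)$ is an isomorphism for every $s$.

## 2. Two lemmas on sublevel sets

In this section $Z$ is any manifold and $K\in D(Z)$.

**Lemma 2.** *Let $g\colon Z\to\mathbb R$ be smooth, let $\rho\colon Z\to[0,\infty)$ be smooth and proper, and let $\delta>0$. Suppose that*
$$
d(g+\lambda\rho)(z)\notin SS(K)\qquad\text{for all } z\in Z,\ \lambda\in[0,\delta].
$$
*Then $R\Gamma(Z;K)\to R\Gamma(\{g<a\};K)$ is an isomorphism for every $a\in\mathbb R$.*

*Proof.* Choose a smooth function $\theta$ on $\mathbb R$ that vanishes on $(-\infty,0]$, tends to $+\infty$ at $+\infty$, and satisfies $0\le\theta'\le\delta$. Put
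$$
\psi_s=g-a-\theta(s-\rho),\qquad U_s=\{\psi_s<0\}.
$$
Then $U_0=\{g<a\}$ and $\bigcup_sU_s=Z$, so it suffices to check the hypotheses of (D).

Condition (a) holds because $\psi_s$ is continuous and non-increasing in $s$. Condition (b) holds because $U_{s'}\setminus U_s\subset\{\rho\le s'\}$.

A point $z$ as in (c) satisfies $0\le\psi_{s'}(z)\le\psi_s(z)\le0$. Moreover $d\psi_{s'}=dg+\theta'(s'-\rho)\,d\rho$ lies outside $SS(K)$. By the definition of the microsupport, $(R\Gamma_{\{\psi_{s'}\ge0\}}K)_z=0$. ∎

**Lemma 3.** *Let $f,g\colon Z\to\mathbb R$ be continuous with $f\le g\le f+c$. If $R\Gamma(\{g<a\};K)=0$ for all $a\in\mathbb R$, then $\tau_c(Rf_*K)=0$.*

*Proof.* Let $h$ be continuous and let $J=(a_1,a_2)$ be a bounded interval. The map $\alpha$ sends $\beta^{-1}(J)\subset E_h$ onto $\{h<a_2\}$. Its fibres are intervals, and $a=\frac12(\max(h,a_1)+a_2)$ is a section. By (H), pull-back gives
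$$
R\Gamma(\{h<a_2\};K)\simeq R\Gamma(J;P_h(K)). \tag{2}
$$
Hence $P_g(K)=0$. The restriction $P_f(K)\to P_{f+c}(K)$ factors through $P_g(K)$, so it is zero.

Put $W=Rf_*K$. The maps $f\times\mathrm{id}\colon E_{f+b}\to E_{v+b}$ and the counit $f^{-1}W\to K$ give morphisms
$$
P_{v+b}(W)\to P_{f+b}(K)\qquad(b=0,c),
$$
which commute with restriction. By (2), on sections over $J$ they are the canonical isomorphisms $R\Gamma((-\infty,a_2-b);W)\simeq R\Gamma(\{f<a_2-b\};K)$. So they are isomorphisms, and $\tau_c(W)=0$. ∎

## 3. Discrete paths

We first record what we need from the condition $F\in\mathcal T$. Let $q\colon M\times\mathbb R\to M$ be the projection. For any $E\in D(M)$, the microsupport of $q^!E=q^{-1}E[1]$ lies in $\{\tau=0\}$. Hence $\operatorname{Hom}(Rq_!F,E)=\operatorname{Hom}(F,q^!E)=0$. Taking $E=Rq_!F$ gives $Rq_!F=0$, that is,
$$
R\Gamma_c(\{x\}\times\mathbb R;F)=0\qquad\text{for all }x\in M. \tag{3}
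$$

Fix a Riemannian metric on $M$. Choose an open neighbourhood $\Omega$ of the diagonal in $M\times M$ and a diffeomorphism $\ell\colon\Omega\to TM$ with
$$
\ell(x,y)\in T_xM,\qquad \ell(x,x)=0,\qquad \partial_y\ell(x,x)=\mathrm{id}.
$$
For example, invert the exponential map on a thin disc bundle and stretch each disc radially onto its tangent space. For $M=\mathbb R^n$ one can take $\ell(x,y)=y-x$.

For $N\ge1$ let
$$
X=\{(x_0,\dots,x_N)\in M^{N+1}:(x_j,x_{j+1})\in\Omega\text{ for }0\le j<N\}.
$$
Let $\pi\colon Z\to X\times\mathbb R^2$ be the vector bundle whose fibre over $(x_0,\dots,x_N,t,u)$ consists of the tuples $(p_0,\dots,p_{N-1})$ with $p_j\in T^*_{x_j}M$.

Define $e_1,e_2\colon X\times\mathbb R^2\to M\times\mathbb R$ by $e_1=(x_N,t)$ and $e_2=(x_0,u)$. Set
$$
L=R\mathcal Hom(e_1^{-1}F,e_2^!G),\qquad K=\pi^{-1}L,\qquad
f=u-t-\sum_{j=0}^{N-1}\langle p_j,\ell(x_j,x_{j+1})\rangle .
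$$

The map $(e_1,e_2)\circ\pi$ is a submersion. Locally and up to a shift, $K$ is the inverse image of $R\mathcal Hom(\mathrm{pr}_1^{-1}F,\mathrm{pr}_2^{-1}G)$ under this map. By (S), every covector in $SS(K)$ has the form
$$
\xi\,dx_0+\mu\,du-\xi'\,dx_N-\nu\,dt,
\quad\text{with}\quad
\begin{cases}(x_0,u;\xi,\mu)\in SS(G),\\ (x_N,t;\xi',\nu)\in SS(F).\end{cases} \tag{4}
$$

**Lemma 4.** *We have $R\Gamma(Z;K)=0$ and $Rf_*K\simeq W(F,G)$.*

*Proof.* Let $V\subset X$ be open, and restrict $e_1,e_2$ to $V\times\mathbb R^2$. The map $e_2$ factors through the projection that forgets $t$. By (3) and base change, the proper direct image of $e_1^{-1}F$ under that projection is zero. Therefore
$$
R\Gamma(V\times\mathbb R^2;L)\simeq R\operatorname{Hom}(Re_{2!}e_1^{-1}F,G)=0. \tag{5}
$$
Taking $V=X$ and using (H) gives $R\Gamma(Z;K)=0$.

Now let $V\subset X$ be the open set of non-constant sequences. Its complement is a copy of $M$. Put $Z'=\pi^{-1}(V\times\mathbb R^2)$ and $Z_0=Z\setminus Z'$, and consider the triangle
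$$
Rf_*R\Gamma_{Z_0}K\to Rf_*K\to Rf_*R\Gamma_{Z'}K\xrightarrow{+1}.
$$

At each point of $V$ some $\ell(x_j,x_{j+1})$ is nonzero. So $f$ is a non-constant affine function on each fibre of $\pi|_{Z'}$. For every nonempty open interval $J$, the open set $Z'\cap f^{-1}(J)$ thus has nonempty convex fibres over all of $V\times\mathbb R^2$. By (H) and (5), $R\Gamma(Z'\cap f^{-1}(J);K)=0$. Hence the third term of the triangle vanishes.

Let $i\colon M\times\mathbb R^2\to X\times\mathbb R^2$ be the inclusion of the constant sequences, and let $\pi_0\colon Z_0\to M\times\mathbb R^2$ be the restriction of $\pi$. Since $\pi$ is a submersion, $(R\Gamma_{Z_0}K)|_{Z_0}\simeq\pi_0^{-1}i^!L$. On $Z_0$ we have $f=(u-t)\circ\pi_0$. By (H), the first term is therefore $R(u-t)_*\,i^!L$. Finally,
$$
i^!L\simeq R\mathcal Hom(i^{-1}e_1^{-1}F,\,i^!e_2^!G)=R\mathcal Hom(q_1^{-1}F,q_2^!G).\qquad∎
$$

## 4. One step of Euler's scheme

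This section involves no sheaves. Fix an admissible $H$, a complete Riemannian metric on $T^*M$ with distance $\operatorname{dist}$, and a smooth proper function $r_0\colon\Omega\to[0,\infty)$. For $(x,y)\in\Omega$ and $p\in T^*_xM$, put
$$
r(x,p,y)=r_0(x,y)+\sqrt{1+|p|^2}.
$$
Given $\varepsilon>0$, $\lambda\in[0,\varepsilon^2]$ and $s\in[0,1-\varepsilon]$, define
$$
\sigma_s(x,p,y)=\langle p,\ell(x,y)\rangle-\varepsilon H_s(x,p)-\lambda\, r(x,p,y).
$$
The last term is the perturbation required by Lemma 2. At a point where $\partial_p\sigma_s=0$, the covectors $\partial_x\sigma_s$ and $\partial_y\sigma_s$ do not depend on coordinates.

**Lemma 5.** *For every compact $Q\subset T^*M$ there are $\kappa,\varepsilon_0>0$ such that the following holds for all $\varepsilon\le\varepsilon_0$ and all $\lambda,s$ as above. Suppose that $\partial_p\sigma_s=0$ at $(x,p,y)$, and put $\zeta=(x,-\partial_x\sigma_s)$ and $\zeta'=(y,\partial_y\sigma_s)$. If $\varphi_s^{-1}(\zeta)\in Q$, then*
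$$
\operatorname{dist}\bigl(\varphi_{s+\varepsilon}^{-1}(\zeta'),\,\varphi_s^{-1}(\zeta)\bigr)\le\kappa\varepsilon^2 .
$$

*Proof.* Write $\zeta=(x,\xi)$ and $\zeta'=(y,\eta)$. The point $\zeta$ lies in the compact set $\bigcup_s\varphi_s(Q)$. All the bounds below are uniform in $\lambda$, $s$ and $(x,p,y)$.

Since $|\partial_pr|\le1$, the equation $\partial_p\sigma_s=0$ gives
$$
\ell(x,y)=\varepsilon\,\partial_pH_s(x,p)+O(\varepsilon^2). \tag{6}
$$
The right side is $O(\varepsilon)$ and $\ell$ is a diffeomorphism, so $y$ is within $O(\varepsilon)$ of $x$. For small $\varepsilon$ we may therefore work in a fixed compact part of one of finitely many charts of $M$, with $(x,y)$ in a fixed compact subset of $\Omega$.

By Taylor's formula, $\ell(x,y)=y-x+b(x,y)(y-x,y-x)$ near the diagonal, with $b$ a smooth family of bilinear maps. Hence
$$
\ell=y-x+O(\varepsilon^2),\qquad \partial_x\ell=-\mathrm{id}+O(\varepsilon),\qquad(\partial_x+\partial_y)\ell=O(\varepsilon^2).
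$$
Also $\partial_xH_s$ is bounded, and $\partial_xr$ and $\partial_yr$ are $O(1+|p|)$. It follows that
$$
\xi=-\partial_x\sigma_s=p+O\bigl(\varepsilon(1+|p|)\bigr).
$$
Since $\xi$ is bounded, so is $p$ when $\varepsilon$ is small, and then $p=\xi+O(\varepsilon)$. Now (6) and the identity $\eta-\xi=(\partial_x+\partial_y)\sigma_s$ give
$$
y=x+\varepsilon\,\partial_pH_s(x,\xi)+O(\varepsilon^2),\qquad
\eta=\xi-\varepsilon\,\partial_xH_s(x,\xi)+O(\varepsilon^2).
$$
By Hamilton's equations, $\zeta'$ is within $O(\varepsilon^2)$ of $\varphi_{s+\varepsilon}\varphi_s^{-1}(\zeta)$. The maps $\varphi_{s+\varepsilon}^{-1}$ are uniformly Lipschitz, since they are the identity outside a fixed compact set. The claim follows. ∎

## 5. Proof of Theorem 1

Assume $A\cap\varphi_1(B)=\emptyset$ and let $c>\|H\|$. Take $N$ large and put $\varepsilon=1/N$. The choices of $\ell$, $r$ and the metrics do not depend on $N$. On the space $Z$ of §3 define
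$$
g=f+\varepsilon\sum_{j=0}^{N-1}\bigl(H_{j\varepsilon}(x_j,p_j)-\min H_{j\varepsilon}\bigr),
$$
$$
\rho=\sqrt{1+t^2}+\sqrt{1+u^2}+\sum_{j=0}^{N-1}r(x_j,p_j,x_{j+1}).
$$
The function $\rho$ is smooth, positive and proper. The Riemann sums $\varepsilon\sum_j(\max H_{j\varepsilon}-\min H_{j\varepsilon})$ tend to $\|H\|$. So for large $N$,
$$
f\le g\le f+c. \tag{7}
$$

**Claim.** *For large $N$, we have $d(g+\lambda\rho)(z)\notin SS(K)$ for all $z\in Z$ and all $\lambda\in[0,\varepsilon^2]$.*

Suppose that $d(g+\lambda\rho)(z)\in SS(K)$. Up to an additive constant,
$$
g+\lambda\rho=\bigl(u+\lambda\sqrt{1+u^2}\bigr)-\bigl(t-\lambda\sqrt{1+t^2}\bigr)-\sum_{j=0}^{N-1}\sigma_{j\varepsilon}(x_j,p_j,x_{j+1}).
$$
By (4), the derivatives of this function at $z$ in all the $p_j$ and in $x_1,\dots,x_{N-1}$ vanish. So there are points $\zeta_j=(x_j,\xi_j)\in T^*M$, for $0\le j\le N$, such that at each $(x_j,p_j,x_{j+1})$ we have
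$$
\partial_p\sigma_{j\varepsilon}=0,\qquad -\partial_x\sigma_{j\varepsilon}=\xi_j,\qquad \partial_y\sigma_{j\varepsilon}=\xi_{j+1}.
$$
Then
$$
d(g+\lambda\rho)(z)=\xi_0\,dx_0+\mu\,du-\xi_N\,dx_N-\nu\,dt,
\qquad |\mu-1|,\ |\nu-1|\le\varepsilon^2 .
$$
In particular $\mu,\nu>0$. By (4) and (1),
$$
(x_0,\xi_0/\mu)\in B,\qquad (x_N,\xi_N/\nu)\in A .
$$

Put $w_j=\varphi_{j\varepsilon}^{-1}(\zeta_j)$. Since $B$ is compact, $\operatorname{dist}(w_0,B)\le\kappa_0\varepsilon^2$ for a constant $\kappa_0$ independent of $N$, $\lambda$ and $z$. Let $Q$ be the closed $1$-neighbourhood of $B$, and take $\kappa,\varepsilon_0$ from Lemma 5. Assume $\varepsilon\le\varepsilon_0$ and $(\kappa_0+\kappa)\varepsilon\le1$. Lemma 5 gives, by induction on $j$,
$$
\operatorname{dist}(w_j,B)\le(\kappa_0+j\kappa)\varepsilon^2\le(\kappa_0+\kappa)\varepsilon\qquad(0\le j\le N).
$$
At each step this bound keeps $w_j$ in $Q$, so the lemma applies again.

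Thus $\zeta_N=\varphi_1(w_N)$ is within $O(\varepsilon)$ of $\varphi_1(B)$. The same then holds for the point $(x_N,\xi_N/\nu)$ of $A$, with constants independent of $N$, $\lambda$ and $z$. But the closed set $A$ and the compact set $\varphi_1(B)$ are disjoint, so they are a positive distance apart. This is a contradiction for large $N$, and the claim is proved.

Fix $N$ such that (7) and the claim hold. Lemmas 2 and 4 give
$$
R\Gamma(\{g<a\};K)\simeq R\Gamma(Z;K)=0\qquad\text{for all }a\in\mathbb R. \tag{8}
$$
By (7) and Lemma 3, $\tau_c(Rf_*K)=0$. By Lemma 4, $Rf_*K\simeq W(F,G)$. This proves Theorem 1. ∎

## 6. Tamarkin's formulation

Tamarkin states the theorem in terms of $R\operatorname{Hom}(F,G)$, as does the introduction of [GS]. We deduce that form directly from (8).

For $S\in D(\mathbb R)$, put $F\star S=Rq_{2!}\bigl(q_1^{-1}F\otimes^L(u-t)^{-1}S\bigr)$. By adjunction,
$$
R\operatorname{Hom}(F\star S,G)\simeq R\operatorname{Hom}(S,W(F,G)). \tag{9}
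$$

Let $F\in\mathcal T$. The right adjoint of $Rq_!\bigl((\cdot)_{\{t<a\}}\bigr)$ sends $E$ to $E\boxtimes\mathbf k_{(-\infty,a]}[1]$, whose microsupport lies in $\{\tau\le0\}$. So the proof of (3) also gives $R\Gamma_c(\{x\}\times(-\infty,a);F)=0$ for all $x$ and $a$. These complexes are the stalks of $F\star\mathbf k_{(0,\infty)}$.

Hence $F\star\mathbf k_{[c,\infty)}$ is the translate $T_cF$ of $F$ by $t\mapsto t+c$. For $c\ge 0$, the morphism $\mathbf k_{[0,\infty)}\to\mathbf k_{[c,\infty)}$ induces Tamarkin's natural morphism $F\to T_cF$.

**Corollary 6.** *With $A,B,F,G,H$ as in Theorem 1, suppose that $A\cap\varphi_1(B)=\emptyset$. Then for every $c>\|H\|$ the map $R\operatorname{Hom}(F,G)\to R\operatorname{Hom}(F,T_cG)$ induced by $G\to T_cG$ is zero.*

*Proof.* By (9) and Lemma 4, the map $R\operatorname{Hom}(T_cF,G)\to R\operatorname{Hom}(F,G)$ is identified with
$$
R\Gamma_{\{f\ge c\}}(Z;K)\to R\Gamma_{\{f\ge0\}}(Z;K).
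$$
By (7), it factors through $R\Gamma_{\{g\ge c\}}(Z;K)$, which vanishes by (8).

Apply this with $T_cG\in\mathcal T_B$ in place of $G$. We find that the composite
$$
R\operatorname{Hom}(F,G)\simeq R\operatorname{Hom}(T_cF,T_cG)\to R\operatorname{Hom}(F,T_cG)
$$
is zero. This composite is the map in the statement, because $\mathrm{id}\to T_c$ is natural and commutes with tensoring by complexes of $\mathbf k$-modules. ∎

If $A\cap B=\emptyset$, we may take $H=0$. Then $g=f$, and (8) and (9) give
$$
R\operatorname{Hom}(F,G)\simeq R\Gamma_{\{f\ge0\}}(Z;K)=0.
$$
This recovers Tamarkin's separation theorem.
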